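\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of existence and bifurcation for a two phase
free boundary problem involving mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two phase conductors whose torsion function has normal derivative
inversely proportional to the mean curvature of the boundary. Cavallina proved
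that, for non-critical conductivities, each small perturbation of a spherical
core determines a locally unique outer boundary, and that symmetry breaking
solutions bifurcate at the critical conductivities. We derive both theorems
from one closed formula for the overdetermined condition. The proof never
deforms the interface. It uses no shape derivatives, no regularity theory for
transmission problems and no bootstrap. As a by-product, the existence theorem
extends to cores that are only measurable and close to a ball in measure.
\end{abstract}

\section{Introduction}

\subsection{The problem and earlier work}

Let $\Omega\subset\RR^N$, $N\ge2$, be a bounded $C^2$ domain with outer unit
normal $n$. Its mean curvature $H$ is the sum of the principal curvatures, so
that $H=N-1$ for the unit ball. Given a measurable \emph{core} $D$ with
$\overline D\subset\Omega$ and a number $s>0$, let $\sigma$ be equal to $s$ in
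$D$ and to $1$ elsewhere. Let $u\in H^1_0(\Omega)$ be the weak solution of
\begin{equation}\label{eq}
-\dv(\sigma\nabla u)=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
We call $(D,\Omega)$ a \emph{solution} if $H$ has no zeros and, for some
constant $d>0$,
\begin{equation}\label{oc}
\partial_n u=-d/H\quad\text{on }\partial\Omega .
\end{equation}
A ball whose core is empty or a concentric ball is a solution, with
$d=\frac{N-1}{N}$. These solutions are called \emph{trivial}.

Condition \eqref{oc} is a relative of Serrin's condition that $\partial_nu$ be
constant, which characterizes balls when there is one phase \cite{Se}. With two
phases, Serrin's condition still forces symmetry if $\Omega$ is a ball
\cite{Sa,CP}, but Cavallina and Yachimura \cite{CY1,CY2} found nontrivial
solutions near concentric balls.

The local theory of \eqref{eq}--\eqref{oc} is due to Cavallina \cite{C1}. In
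\cite{C2} he refined the method so as to allow Lipschitz deformations of the
core, and remarked that the refinement covers the problem of \cite{C1}. Both
papers differentiate $u$ with respect to deformations of the two boundaries.
Our purpose is to give a proof that does without this step.

\subsection{Main results}

Write $B_r=\{|x|<r\}$, $B=B_1$ and $S=\partial B$. Fix $R,\alpha\in(0,1)$ and put
$D_0=B_R$. Let $\cF$, $\cG$, $\cH$ be the spaces of functions with zero mean in
$C^{2,\alpha}(\partial D_0)$, $C^{2,\alpha}(S)$, $C^{\alpha}(S)$, respectively.
For small $f\in\cF$ and $g\in\cG$ set
\[
D_f=\{r\theta:\theta\in S,\ 0\le r<R+f(R\theta)\},\qquad
\Omega_g=\{r\theta:\theta\in S,\ 0\le r<1+g(\theta)\}.
\]
For each integer $k\ge1$ that makes the denominator positive, define
\begin{equation}\label{sk}
s_k=\frac{(k+N-2)\big(k+N-1+(k-1)R^{2-N-2k}\big)}
{(k+N-2)(k+N-1)-k(k-1)R^{2-N-2k}} .
\end{equation}
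Then $s_1=1$. The numbers $s_k$ with $k\ge2$ form the set $\Sigma$ of
\emph{critical values}.

We number the theorems as in \cite{C1}, where $s$ is called $\sigma_c$ and
$s\ne1$ is a standing assumption. The central ones are Theorems \ref{II} and
\ref{III}. The other two have short proofs, which we include for completeness.

\begin{main}\label{I}
Every solution has $d\le\frac{N-1}{N}$. Suppose that equality holds, that
$s\ne1$, and that $D$ is an open set of class $C^2$ with
$\Omega\setminus\overline D$ connected. Then the solution is trivial.
\end{main}

\begin{main}\label{II}
Let $s\notin\Sigma\cup\{1\}$ and $\rho\in(R,1)$. There are
$\varepsilon,\delta,C>0$ with the following property. For every measurable
$D\subset B_\rho$ with $|D\triangle D_0|<\varepsilon$, exactly one $g\in\cG$ with
$\|g\|_{C^{2,\alpha}}<\delta$ makes $(D,\Omega_g)$ a solution. For this solution,
\[
d\le\tfrac{N-1}{N}\qquad\text{and}\qquad
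\|g\|_{C^{2,\alpha}}\le C\,|D\triangle D_0|^{1/2}.
\]
This applies to $D=D_f$ for all small $f\in\cF$, and infinitely many of the
resulting solutions $(D_f,\Omega_g)$ are nontrivial.
\end{main}

The case $D=D_f$ is \cite[Theorem II]{C1}. We have not found the extension to
measurable cores in the literature.

\begin{main}\label{III}
Let $s_k\in\Sigma$. There are a spherical harmonic $Y_k\ne0$ of degree $k$ and a
smooth curve $\varepsilon\mapsto(g(\varepsilon),\lambda(\varepsilon))\in\cG\times\RR$,
defined near $0$, with
\[
\lambda(0)=0,\qquad g(\varepsilon)=\varepsilon Y_k+O(\varepsilon^2)
\quad\text{in }C^{2,\alpha}(S),
\]
such that $(D_0,\Omega_{g(\varepsilon)})$ is a solution for
$s=s_k+\lambda(\varepsilon)$. For $\varepsilon\ne0$ these solutions are
nontrivial and pairwise distinct.
\end{main}

\begin{main}\label{IV}
For small $g\in\cG$, the pair $(\emptyset,\Omega_g)$ is a solution if and only if
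$\Omega_g$ is a ball.
\end{main}

The idea is to subtract the radial solution, continued beyond $S$, before
changing variables, and then to change variables only near $S$. This gives
formula \eqref{Phi} below, in which the core enters only through linear problems
on the fixed ball $B$. For $D=D_0$ the formula reads $M(g,s)g=0$, where $M(g,s)$
is a linear operator. The linearization is therefore $M(0,s)$, and the trivial
branch can be divided out.

Section 2 deals with the constant $d$. Section 3 contains the formula and the
proof of Theorem \ref{II}. Theorems \ref{III} and \ref{IV} are deduced from the
formula in Sections 4 and 5. Section 6 compares the argument with the earlier
ones and records what it borrows.

\section{The range of the constant $d$}

We use one classical geometric fact.

\begin{known}[Heintze--Karcher inequality, see \cite{MR}]\label{HK}
If $\Omega$ is a bounded $C^2$ domain with $H>0$, then
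$\int_{\partial\Omega}1/H\ge\frac{N}{N-1}|\Omega|$, with equality only for balls.
\end{known}

The field $\sigma\nabla u$ has divergence $-1$ and is continuous near
$\partial\Omega$. Hence, for any core,
\begin{equation}\label{flux}
-\int_{\partial\Omega}\partial_nu=|\Omega| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{I}]
The inequality is obtained as in \cite{C1}. Since $u\ge0$, condition \eqref{oc}
forces $H>0$. By \eqref{flux}, $d\int_{\partial\Omega}1/H=|\Omega|$, and
Theorem \ref{HK} gives $d\le\frac{N-1}N$.

In the case of equality we may take $\Omega=B$, and the claim is a case of
Sakaguchi's theorem \cite{Sa}. Here is a direct argument. Let
$q=(1-|x|^2)/(2N)$. The function $u-q$ is harmonic in $B\setminus\overline D$
with zero Cauchy data on $S$, so it vanishes in $B\setminus\overline D$. Testing
$\dv(\sigma\nabla u-\nabla q)=0$ with $su-q$ gives $\int_D|\nabla(su-q)|^2=0$.
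Thus $(s-1)q$ is constant on the boundary of each component of $D$. Each
component is then a ball centered at $0$, and there is at most one.
\end{proof}

\section{Existence and local uniqueness for $s\notin\Sigma$}

Besides the Lax--Milgram theorem and the Fredholm alternative, we need two
textbook results. Smooth means $C^\infty$, and $\Delta_\tau$ is the
Laplace--Beltrami operator of $S$.

\begin{known}[Implicit function theorem, {\cite[Chapter 2]{AP}}]\label{IFT}
Let $F(x,p)$ be a smooth map between Banach spaces, defined near $(x_0,p_0)$.
Assume that $F(x_0,p_0)=0$ and that $\partial_xF(x_0,p_0)$ is an isomorphism.
For each small $\delta>0$ there is a neighborhood of $p_0$ on which $F(x,p)=0$
has exactly one solution $x=x(p)$ with $\|x-x_0\|<\delta$. This solution is
smooth in $p$.
\end{known}

\begin{known}[Schauder theory for the Laplacian, {\cite[Theorem 6.14]{GT}},
{\cite[Chapter 4]{Au}}]\label{Sch}
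The map $v\mapsto(\Delta v,v|_S)$ is an isomorphism from
$C^{2,\alpha}(\overline B)$ onto
$W:=C^\alpha(\overline B)\times C^{2,\alpha}(S)$. The map $\Delta_\tau$ is an
isomorphism from $\cG$ onto $\cH$.
\end{known}

In Subsections 3.1--3.3, $s$ is any positive number, possibly $1$, and
$D\subset B_\rho$ is measurable, where $R<\rho<1$. We write $\sigma_s$ for the
conductivity with core $D_0$. Fix $\rho'\in(\rho,1)$ and put
\[
K=\{\rho'\le|x|\le1\},\qquad X=C^{2,\alpha}(K),\qquad
E(x)=\Big(\frac{\sigma(x)}{\sigma_s(x)}-1\Big)x .
\]
The field $E$ is bounded and vanishes outside $D\triangle D_0$. Constants $C$ do
not depend on $D$.

\subsection{Linear problems in the unit ball}

For $(\phi,\psi)\in W$, let $v\in H^1(B)$ and $z_\sigma\in H^1_0(B)$ be the weak
solutions of
\[
\dv(\sigma\nabla v)=\phi,\quad v|_S=\psi,
\qquad\text{and}\qquad \dv(\sigma\nabla z_\sigma)=\dv E .
\]
We write $v=U_\sigma(\phi,\psi)=G_\sigma\phi+P_\sigma\psi$, so $G_\sigma$ and
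$P_\sigma$ are the Green and Poisson operators. For $\sigma=\sigma_s$ we write
$U_s$, $G_s$, $P_s$. We keep the same symbols after restricting the solutions
to $K$.

\begin{lemma}\label{linear}
We have $U_\sigma\in\cL(W,X)$ and $z_\sigma\in X$. Moreover:
\begin{enumerate}
\item[(i)] $\|z_\sigma\|_X\le C|D\triangle D_0|^{1/2}$;
\item[(ii)] $U_\sigma\to U_s$ in $\cL(W,X)$ as $|D\triangle D_0|\to0$;
\item[(iii)] the map $s\mapsto U_s\in\cL(W,X)$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cN\subset H^1_0(B)$ be the closed subspace of functions that are harmonic
in the shell $\{\rho<|x|<1\}$. We claim that
\begin{equation}\label{key}
\|e\|_X\le C\|\nabla e\|_{L^2(B)}\qquad\text{for }e\in\cN .
\end{equation}
Take a smooth $\zeta$ equal to $0$ near $\overline{B_\rho}$ and to $1$ near $K$.
Then $\Delta(\zeta e)=2\nabla\zeta\cdot\nabla e+e\Delta\zeta$ is supported in a
fixed compact subset of the shell. By the interior estimates for harmonic
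functions, its $C^\alpha$ norm is at most $C\|e\|_{L^2}$. Theorem \ref{Sch},
applied to $\zeta e$, and the Poincar\'e inequality give \eqref{key}.

Now $U_1\in\cL(W,X)$ by Theorem \ref{Sch}, and $U_\sigma-U_1\in\cL(W,\cN)$. So
$U_\sigma\in\cL(W,X)$. Also $z_\sigma\in\cN$ and
$\|\nabla z_\sigma\|_{L^2}\le C\|E\|_{L^2}$, which proves (i).

For (ii), let $\|(\phi,\psi)\|_W\le1$, $v=U_s(\phi,\psi)$ and
$e=U_\sigma(\phi,\psi)-v\in\cN$. Then
$\dv(\sigma\nabla e)=\dv((\sigma_s-\sigma)\nabla v)$, so
\[
\|e\|_X\le C\|\nabla v\|_{L^2(D\triangle D_0)} .
\]
The energy estimate $\|\nabla v\|_{L^2}\le C(\|\phi\|_{C^0}+\|\psi\|_{C^1})$ and
the Arzel\`a--Ascoli theorem show that the fields $\nabla v$ lie in a compact
subset of $L^2(B;\RR^N)$. Hence the right-hand side tends to $0$ with
$|D\triangle D_0|$, uniformly in $(\phi,\psi)$.

For (iii), note that $e=(U_s-U_1)(\phi,\psi)$ solves
$\dv(\sigma_s\nabla e)=\dv((1-\sigma_s)\nabla U_1(\phi,\psi))$. Both the
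right-hand side and the isomorphism $\dv(\sigma_s\nabla\,\cdot\,):H^1_0\to H^{-1}$
are affine in $s$. So $U_s-U_1\in\cL(W,\cN)$ is smooth in $s$, and \eqref{key}
applies.
\end{proof}

\subsection{A closed formula for the overdetermined condition}

Fix a smooth function $\eta$ that vanishes near $[0,\rho']$ and has $\eta(1)=1$.
From now on $g\in\cG$ is so small that $H>0$ on $\partial\Omega_g$ and that
\[
T_g(x)=\big(1+\eta(|x|)\,g(x/|x|)\big)\,x
\]
is a diffeomorphism of $\overline B$ onto $\overline{\Omega_g}$. Let $J$ be its
Jacobian matrix, and set
\[
A_g=(\det J)\,J^{-1}J^{-T},\qquad \nabla^g=J^{-T}\nabla,\qquad
\nu=\frac{J^{-T}x}{|J^{-T}x|}\quad(x\in S).
\]
Thus $\nabla^g(w\circ T_g)=(\nabla w)\circ T_g$ and $\nu=n\circ T_g$. Let $\Pi_0$
subtract from a function its mean over $S$. Define linear operators
$Q_g:X\to C^\alpha(\overline B)$ and $\Gamma_g:X\to\cH$ by
\[
Q_gv=\dv\big((I-A_g)\nabla v\big),\qquad
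\Gamma_gv=\Pi_0\Big(\sum_{i,j}\nu_i\nu_j\,\nabla^g_i\nabla^g_jv\,\Big|_S\Big).
\]
Since $A_g=I$ near $\overline{B_{\rho'}}$, we may extend $Q_gv$ by zero off $K$.

The map $g\mapsto J\in C^{1,\alpha}$ is affine and continuous. Products are
smooth operations in the Banach algebras $C^{1,\alpha}$ and $C^\alpha$, and so
are inverses and square roots near the unit. Hence $Q_g$ and $\Gamma_g$ are smooth
in $g$ in the operator norm. Clearly $Q_0=0$ and
$\Gamma_0v=\Pi_0(\partial_r^2v|_S)$.

For any $z\in X$ and $U\in\cL(W,X)$, written as $U(\phi,\psi)=G\phi+P\psi$, define
\begin{equation}\label{Phi}
\Phi(g;U,z)=\Gamma_g\,(I-GQ_g)^{-1}\Big[P\big(g+\tfrac12g^2\big)+z\Big]\in\cH .
\end{equation}
This is a smooth function of $(g,U,z)$ wherever $\|GQ_g\|_{\cL(X)}<1$.

\begin{proposition}\label{formula}
Let $\|G_\sigma Q_g\|_{\cL(X)}<1$. Then $(D,\Omega_g)$ is a solution if and only
if $\Phi(g;U_\sigma,z_\sigma)=0$.
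\end{proposition}

\begin{proof}
Let $u_s$ be the locally Lipschitz radial function on $\RR^N$ with
$N\nabla u_s=-x/\sigma_s$ and $u_s|_S=0$. For $|x|\ge R$ it equals
$(1-|x|^2)/(2N)$. Let $u$ solve \eqref{eq} in $\Omega_g$. Then $w=N(u-u_s)$ is the
unique weak solution of
\[
\dv(\sigma\nabla w)=\dv E\ \text{ in }\Omega_g,\qquad
w=\tfrac12(|x|^2-1)\ \text{ on }\partial\Omega_g .
\]
The map $T_g$ is the identity on $B_\rho$, outside of which $\sigma=1$ and $E=0$.
So $w\circ T_g$ is the unique weak solution of
\begin{equation}\label{flat}
\dv(\sigma A_g\nabla v)=\dv E\ \text{ in }B,\qquad
v=g+\tfrac12g^2\ \text{ on }S .
\end{equation}
Let $\tilde v=(I-G_\sigma Q_g)^{-1}[P_\sigma(g+\frac12g^2)+z_\sigma]\in X$, and
define on the whole ball
\[
v=G_\sigma Q_g\tilde v+P_\sigma\big(g+\tfrac12g^2\big)+z_\sigma\in H^1(B).
\]
Then $v|_K=\tilde v$, and therefore
$\dv(\sigma\nabla v)=\dv((I-A_g)\nabla v)+\dv E$. Since
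$\sigma A_g=\sigma I-(I-A_g)$, the function $v$ solves \eqref{flat}. Hence
$v=w\circ T_g$. It follows that $w$ and $u$ are $C^{2,\alpha}$ up to
$\partial\Omega_g$ on $T_g(K)$, and that
\[
\Phi(g;U_\sigma,z_\sigma)=\Gamma_g\tilde v
=\Pi_0\big(D^2w(n,n)\circ T_g\big).
\]
As $u$ vanishes on $\partial\Omega_g$, we have
$-1=\Delta u=D^2u(n,n)+H\partial_nu$ there. That is,
\[
-H\partial_nu=\frac{N-1+D^2w(n,n)}{N}\quad\text{on }\partial\Omega_g .
\]
So $\Phi$ vanishes exactly when $-H\partial_nu$ is a constant. This constant is
positive by \eqref{flux}, because $H>0$.
\end{proof}

For $D=D_0$ we have $z_\sigma=0$, and \eqref{Phi} factors:
\begin{equation}\label{M}
\Phi(g;U_s,0)=M(g,s)g,\qquad
M(g,s)h:=\Gamma_g(I-G_sQ_g)^{-1}P_s\big((1+\tfrac12g)h\big).
\end{equation}
By Lemma \ref{linear}(iii), $M(g,s)\in\cL(\cG,\cH)$ is smooth in $(g,s)$ near
$\{0\}\times(0,\infty)$. In particular,
\[
\partial_g\Phi(0;U_s,0)=M(0,s)=\Gamma_0P_s=:L_s .
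\]

\subsection{The operator $L_s$}

Let $\cY_k$ be the space of spherical harmonics of degree $k$. Orthogonality and
$\langle\cdot,\cdot\rangle$ refer to $L^2(S)$.

\begin{lemma}\label{L}
For $k\ge1$, the operator $L_s$ acts on $\cY_k$ as multiplication by a smooth
function $\beta_k(s)$. Moreover:
\begin{enumerate}
\item[(i)] if $s=s_k$, then $\ker L_s=\cY_k$ and $\beta_k'(s_k)\neq0$; if
$s\notin\Sigma\cup\{1\}$, then $\ker L_s=\{0\}$;
\item[(ii)] $L_s$ is an isomorphism from $\cG':=\cG\cap(\ker L_s)^\perp$ onto
$\cH':=\cH\cap(\ker L_s)^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\in\cY_k$, $m=k+N-2$ and $t=k(1-s)/(m+ks)$. Note that $t>-1$. Consider the
function equal to
\[
(1+t)\,r^kY(\theta)\ \text{ for }r\le R,\qquad
\big(r^k+tR^{k+m}r^{-m}\big)Y(\theta)\ \text{ for }r\ge R .
\]
It is continuous, and harmonic off $\{r=R\}$. Its fluxes match on $\{r=R\}$,
because $sk(1+t)=k-mt$. So it equals $(1+tR^{k+m})P_sY$. Two radial derivatives
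at $r=1$ give $L_sY=\beta_k(s)Y$, where
\[
\beta_k(s)=\frac{k(k-1)+m(m+1)\,tR^{k+m}}{1+tR^{k+m}}
=c_k(s)\Big[1+a_k-\Big(1-\frac km\,a_k\Big)s\Big],
\]
\[
a_k=\frac{k-1}{m+1}\,R^{-k-m},\qquad
c_k(s)=\frac{km(m+1)R^{k+m}}{(m+ks)(1+tR^{k+m})}>0 .
\]
Thus $\beta_k$ has a positive zero exactly when $\frac kma_k<1$. The zero is then
unique and simple, and it equals $(1+a_k)/(1-\frac kma_k)$, which is the number
$s_k$ in \eqref{sk}. As $k$ grows, $a_k\ge0$ increases strictly and $k/m$ does
not decrease. Hence the $s_k$ are pairwise distinct.

Since $P_sg$ is harmonic near $S$, polar coordinates give
\begin{equation}\label{split}
L_sg=-\Delta_\tau g-(N-1)\,\Pi_0(\partial_rP_sg|_S).
\end{equation}
By Green's identity,
$\langle\partial_rP_sg,h\rangle=\int_B\sigma_s\nabla P_sg\cdot\nabla P_sh$, so
$L_s$ is symmetric. Therefore
$\langle L_sg,Y\rangle=\beta_k(s)\langle g,Y\rangle$ for $g\in\cG$ and
$Y\in\cY_k$. As the spherical harmonics are complete, this proves (i).

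By symmetry, $L_s$ maps $\cG'$ injectively into $\cH'$. By (i) and
Theorem \ref{Sch}, $\Delta_\tau:\cG'\to\cH'$ is an isomorphism. The last term of
\eqref{split} is bounded from $\cG$ to $C^{1,\alpha}(S)$, hence compact into
$C^\alpha(S)$. The Fredholm alternative gives (ii).
\end{proof}

\subsection{Solving for the outer boundary}

\begin{proof}[Proof of Theorem \ref{II}]
We have $\Phi(0;U,0)=0$ for all $U$. By Lemma \ref{L},
$\partial_g\Phi(0;U_s,0)=L_s$ is an isomorphism from $\cG$ onto $\cH$. Apply
Theorem \ref{IFT} with the parameter $(U,z)\in\cL(W,X)\times X$. For $(U,z)$ near
$(U_s,0)$, the map $\Phi(\,\cdot\,;U,z)$ has exactly one zero $g(U,z)$ of norm less
than $\delta$. We take $\delta$ and the neighborhood so small that $\|GQ_g\|<1$
throughout. The function $g(U,z)$ is smooth and $g(U,0)=0$, so
$\|g(U,z)\|_{C^{2,\alpha}}\le C\|z\|_X$ near $(U_s,0)$.

By Lemma \ref{linear}, $(U_\sigma,z_\sigma)$ is near $(U_s,0)$ when
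$|D\triangle D_0|$ is small. Proposition \ref{formula} now gives existence and
uniqueness. The bound on $g$ follows from Lemma \ref{linear}(i), and the bound on
$d$ from Theorem \ref{I}.

Finally, for small $f$ we have $D_f\subset B_\rho$ and
$|D_f\triangle D_0|\le C\|f\|_{C^0}$. If $f\in\cF$ is even and nonzero, then $D_f$
is symmetric about $0$ and is not a ball centered at $0$. So it is not a ball,
and the corresponding solution is nontrivial.
\end{proof}

\section{Symmetry breaking for $s\in\Sigma$}

Write $x=(x_1,x')$, and call a function \emph{invariant} if it is unchanged by
the action of $O(N-1)$ on $x'$. A star will denote the subspace of invariant
functions.

It is classical that $\cY_k^*$ is a line $\RR Y_k$. Indeed, a $k$-homogeneous
polynomial $\sum_jx_1^jp_j(x')$ is harmonic exactly when
$(j+2)(j+1)p_{j+2}=-\Delta p_j$ for all $j$. It is thus determined by $p_0$ and
$p_1$, which are arbitrary homogeneous polynomials of degrees $k$ and $k-1$. It
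is invariant exactly when the one of odd degree is zero and the other is a
multiple of a power of $|x'|^2$.

\begin{proof}[Proof of Theorem \ref{III}]
Let $\cG'$ and $\cH'$ be as in Lemma \ref{L}, for $s=s_k$. Both $L_{s_k}$ and the
orthogonal projection onto $\cY_k$ commute with $O(N)$. Hence
$L_{s_k}:(\cG')^*\to(\cH')^*$ is an isomorphism, and
$\cH^*=(\cH')^*\oplus\RR Y_k$.

If $g$ is invariant, every operator in \eqref{M} commutes with $O(N-1)$. So
\[
F(h,s,\varepsilon)=M\big(\varepsilon(Y_k+h),s\big)(Y_k+h)
\]
is a smooth map into $\cH^*$, defined near $(0,s_k,0)\in(\cG')^*\times\RR\times\RR$.
We have $F(h,s,0)=L_sh+\beta_k(s)Y_k$. Thus $F(0,s_k,0)=0$, and the derivative in
$(h,s)$ at this point is
\[
(\dot h,\dot s)\longmapsto L_{s_k}\dot h+\dot s\,\beta_k'(s_k)Y_k .
\]
This is an isomorphism onto $\cH^*$, since $\beta_k'(s_k)\ne0$. Theorem \ref{IFT}
gives a smooth curve $(h(\varepsilon),s(\varepsilon))$ through $(0,s_k)$ on which
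$F$ vanishes.

Put $g(\varepsilon)=\varepsilon(Y_k+h(\varepsilon))$ and
$\lambda(\varepsilon)=s(\varepsilon)-s_k$. By \eqref{M},
$\Phi(g(\varepsilon);U_{s(\varepsilon)},0)=\varepsilon F=0$, so
Proposition \ref{formula} shows that $(D_0,\Omega_{g(\varepsilon)})$ is a solution.
Since $\langle g(\varepsilon),Y_k\rangle=\varepsilon\langle Y_k,Y_k\rangle$, the
functions $g(\varepsilon)$ are pairwise distinct, and nonconstant for
$\varepsilon\ne0$. In that case $\Omega_{g(\varepsilon)}$ is not a ball concentric
with $D_0$.
\end{proof}

\section{The case of an empty core}

\begin{proof}[Proof of Theorem \ref{IV}]
Balls are solutions, so only the converse needs proof. Here $\sigma\equiv1$,
which is the case $D=D_0$, $s=1$ of Section 3. Let $\Pi_1$ be the orthogonal
projection onto $\cY_1=\{a\cdot\theta:a\in\RR^N\}$, and set
\[
F(g,a)=(I-\Pi_1)M(g,1)g+\Pi_1g-a\cdot\theta\in\cH .
\]
By Lemma \ref{L}, $\partial_gF(0,0)=L_1+\Pi_1$ is an isomorphism. By
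Theorem \ref{IFT} and Proposition \ref{formula}, for small $a$ there is at most one
small $g\in\cG$ with $\Pi_1g=a\cdot\theta$ that gives a solution. Now let
\[
g_a(\theta)=a\cdot\theta+\sqrt{b+(a\cdot\theta)^2}-1,
\]
where $b\in[1-|a|^2,1]$ is chosen so that $g_a$ has zero mean. Then $g_a\to0$ in
$\cG$ as $a\to0$. The square root is even in $\theta$, so $\Pi_1g_a=a\cdot\theta$.
The set $\Omega_{g_a}$ is the ball $\{|x-a|^2<b+|a|^2\}$, and hence a solution.
Every small $g$ that gives a solution is therefore one of the $g_a$.
\end{proof}

\begin{remark}
In \cite{C1} these balls are described as translates of $B$. This holds up to a
small dilation, which is imposed by the normalization $\int_Sg=0$.
\end{remark}

\section{Comparison with the earlier proofs}

Three parts of the proof in \cite{C1} have been removed.
\begin{enumerate}
\item The differentiability of $u$ with respect to both boundaries is drawn there
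from $C^{2,\alpha}$ estimates up to the interface. In \cite{C2} the interface may
be Lipschitz, but joint differentiability is still needed and takes a separate
appendix. Here the core is handled by the energy estimate and \eqref{key}.
\item The linearization is found there by characterizing the shape derivative of
$u$ and differentiating $D^2u(n,n)$ along the deformation. Here it is read off
from \eqref{M}, and no derivative of $Q_g$ or $\Gamma_g$ is computed.
\item Surjectivity of the linearization is proved in \cite{C1,C2} by a bootstrap
through Sobolev spaces. Here it follows from \eqref{split}.
\end{enumerate}
Lemma \ref{L} also verifies that the $s_k$ are distinct. This is needed for the
invariant kernel to be a line, and is left implicit in \cite{C1}. On the other
hand, the method of \cite{C1,C2} shows that $g$ is differentiable in $f$. That
property is not part of the theorems above, and we do not prove it.

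The reformulation of \eqref{oc} as the constancy of $D^2u(n,n)$, the separation
of variables, the use of the implicit function theorem and the restriction to
$O(N-1)$-invariant functions all come from \cite{C1}. Flattening a boundary and
inverting by a Neumann series is a standard technique for Dirichlet-to-Neumann
operators; see \cite{NR,VO}. The Fredholm alternative is applied to the two phase
Dirichlet-to-Neumann map in \cite{C3}, together with a bootstrap. The substitution
$g=\varepsilon(Y_k+h)$ is the one by which Crandall and Rabinowitz \cite{CR} prove
their bifurcation theorem. We did not need the theorem itself, because \eqref{M}
makes the division by $\varepsilon$ explicit.

\end{document}
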